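\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}

\begin{document}

\title[Modified algebraic Bethe ansatz: arbitrary spins and completeness]{Modified algebraic Bethe ansatz for the open XXZ chain:\\ arbitrary spins and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the off-shell equation of the modified algebraic Bethe ansatz for the XXZ chain on the segment as an operator identity, for all spins, inhomogeneities and integrable boundaries. For a class of chains that contains the homogeneous ones, we show that the Bethe vectors span the space of states if and only if an explicit product of boundary factors is non-zero. In that case each eigenspace of the transfer matrix is a line spanned by an on-shell Bethe vector. Under the Nepomechie constraint, we prove that two homogeneous T-Q equations give the whole spectrum.
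\end{abstract}

\maketitle

\section{Introduction}

Non-diagonal boundaries break the $U(1)$ symmetry of the open XXZ chain, and Sklyanin's algebraic Bethe ansatz \cite{Skl} then applies only under a constraint between the two ends \cite{CLSW,NR}. Without the constraint, the eigenvalues obey the inhomogeneous T-Q equation of the off-diagonal Bethe ansatz (ODBA) \cite{CYSW1}. The corresponding vectors are those of the modified algebraic Bethe ansatz (MABA) \cite{BC,Bel,BP}; see also \cite{ZL}. Avan, Belliard, Grosjean and Pimenta \cite{ABGP} proved their off-shell equation for spin $\frac12$ and generic boundaries, and scalar products were derived from it in \cite{BPS}. The twisted XXX chain was treated in \cite{BSV}.

An off-shell equation does not say whether the on-shell vectors are non-zero, or whether they give all the eigenvectors. For generic inhomogeneities, separation of variables (SoV) describes the full spectrum \cite{FKN,KMN,MN}. For the homogeneous chain, the eigenvalues are discussed in \cite{CYSW2}, also for higher spin, but the counting there takes the non-degeneracy of the spectrum as an input. In the recent work \cite{BBR} this non-degeneracy is still an assumption, checked up to four sites. For constrained boundaries, numerical studies \cite{NR,FNR} indicate that two sets of ordinary Bethe equations give all the eigenvalues. A proof is listed as open in \cite{WCCZ}.

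We consider $L$ sites of spins $n_1/2,\dots,n_L/2$ and put $N=\sum_jn_j$. Our results are the following.
\begin{itemize}
\item The off-shell equation holds for all values of the parameters and any number $M\ge N$ of roots. It is an identity between operators (Theorem \ref{T1}).
\item For separated chains, a class which includes the homogeneous ones, the Bethe vectors span the space of states exactly when an explicit product $\cG$ is non-zero. Then each eigenspace is a line, spanned by an on-shell Bethe vector with fewer than $N+L$ roots (Theorem \ref{T2}). For spin $\frac12$ this covers every anisotropy $q^2\neq1$, roots of unity included.
\item For the homogeneous spin-$\frac12$ chain with generic boundaries, the on-shell vectors with exactly $N$ roots give a basis (Proposition \ref{Pgen}). This can fail for special boundaries with $\cG\ne0$ (section \ref{Sex}).
\item For constrained boundaries, the two homogeneous T-Q equations give every eigenvalue (Proposition \ref{PNR}).
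\end{itemize}

The main observation is that a modified Bethe vector is a determinant of commuting transfer matrices applied to the reference state. This is an operator counterpart of the derivations of Slavnov's formula in \cite{BS,Lia}. We also use two earlier ideas. The first is to generate the space of states with the transfer matrix itself \cite{MN}. The second is to identify the algebra of conserved charges with the algebra of functions on the solutions of a polynomial system, as was done for closed rational chains in \cite{MTV,CLV}.

Section \ref{S2} sets up the model, and section \ref{S3} gives the determinant form of the Bethe vectors. The two theorems are stated in section \ref{S4} and proved in sections \ref{S5} and \ref{S6}. Section \ref{S7} relates them to the minimal and to the homogeneous T-Q equations. An appendix translates our notation into that of \cite{ABGP}.

\section{Transfer matrix, fusion and Baxter operator}\label{S2}

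Fix $q\in\CC^\times$ with $q^2\ne1$, and a square root of $q$. We write
\[
[u]=u-u^{-1},\qquad X(w)=w+w^{-1},\qquad u^*=q^{-1}u^{-1},\qquad x=x(u)=X(qu^2).
\]
Thus $x(u^*)=x(u)$ and $x(u)-x(v)=[u/v][quv]$. The space of polynomials in $x$ of degree $<m$ is denoted by $P_m$.

Let $V_n\subset(\CC^2)^{\otimes n}$ be the space of symmetric tensors. Its basis vector $e_k$, $0\le k\le n$, is the sum of the elementary tensors with $k$ spins down. The Lax operator of spin $n/2$ is
\[
\cL^{(n)}(u)=\begin{pmatrix}[uq^{1/2+S}]&S^-\\ S^+&[uq^{1/2-S}]\end{pmatrix},
\]
where $Se_k=(\frac n2-k)e_k$, $S^-e_k=[q^{k+1}]e_{k+1}$, $S^+e_k=[q^{n-k+1}]e_{k-1}$ and $e_{-1}=e_{n+1}=0$. For $n=1$ it is the six-vertex matrix $R(u)$.

We parametrize the general reflection matrices \cite{dVGR} by two numbers $\nu_+,\epsilon_+$ and four vectors $a,b,p,r\in\CC^2$:
\begin{align*}
K^-(u)&=\begin{pmatrix}\nu_-u+\nu_+u^{-1}&-a_1b_1[u^2]\\ a_2b_2[u^2]&\nu_-u^{-1}+\nu_+u\end{pmatrix},&\nu_-&=a_1b_2+a_2b_1,\\
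K^+(u)&=\begin{pmatrix}\epsilon_+qu+\epsilon_-u^*&-p_2r_2[q^2u^2]\\ p_1r_1[q^2u^2]&\epsilon_+u^*+\epsilon_-qu\end{pmatrix},&\epsilon_-&=p_1r_2+p_2r_1.
\end{align*}
Every binary quadratic form is a product of two linear forms. Hence all boundaries, including diagonal and triangular ones, are obtained with $a\ne0$ and $p\ne0$, which we assume.

Given inhomogeneities $v_1,\dots,v_L\in\CC^\times$, the transfer matrix on $\cH=V_{n_1}\otimes\dots\otimes V_{n_L}$ is
\begin{align*}
t(u)&=\operatorname{tr}_0K_0^+(u)K_0(u),\\
K_0(u)&=\cL^{(n_1)}_{01}(u/v_1)\cdots\cL^{(n_L)}_{0L}(u/v_L)\,K_0^-(u)\,\cL^{(n_L)}_{0L}(uv_L)\cdots\cL^{(n_1)}_{01}(uv_1).
\end{align*}
The operators $t(u)$ commute \cite{Skl}. Eigenvectors and eigenvalues always refer to the whole family.

We shall need the functions
\begin{gather*}
\sigma(u)=(a_1b_2u^2+\nu_++a_2b_1u^{-2})(p_2r_1u^2+\epsilon_++p_1r_2u^{-2}),\\
y_j=X(v_j^2),\qquad\Lambda_j(u)=X(q^{n_j+1}u^2)-y_j,\qquad\Lambda=\prod_j\Lambda_j,\\
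\omega=[u^2][q^2u^2]=x^2-X(q)^2,\qquad A(u)=\frac{\sigma(u)\Lambda(u)}{[u^2][qu^2]},\qquad\psi(u)=\omega A(u),
\end{gather*}
and the constants
\begin{equation}\label{chi}
\chi_m=-(r_1a_1+q^{2m+1-N}r_2a_2)(p_1b_1+q^{N-1-2m}p_2b_2).
\end{equation}
Site $j$ carries a \emph{string} of points $x_{j,k}=x(u_{j,k})$, where $u_{j,k}=q^{(n_j-1)/2-k}/v_j$ and $0\le k\le n_j$. We set
\[
F_j(x)=\prod_{k=0}^{n_j}(x-x_{j,k}),\qquad F=\prod_jF_j,\qquad E=\CC[x]/(F),\qquad\dim E=N+L.
\]
Most of our identities are polynomial in $q^{\pm1/2}$, $v_j^{\pm1}$ and the boundary parameters. The same holds for divisibility by a monic polynomial. Such statements need only be proved for generic parameters, and we then say that they hold \emph{by continuity}.

\subsection{The Baxter operator}
For $f\in\CC[x]$ put
\begin{equation}\label{D}
\cD f=A(u)\big(f(x(u/q))-f(x)\big)+A(u^*)\big(f(x(qu))-f(x)\big).
\end{equation}
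Since $x(u/q)-x(u)=-[q][u^2]$, this has the form $(g(u)-g(u^*))/[qu^2]$ with $g$ a Laurent polynomial in $u^2$. So $\cD f$ is a polynomial in $x$.

Throughout the paper, $T$ denotes a polynomial
\begin{equation}\label{Tform}
T=\chi_0x^L+T_{L-1}x^{L-1}+\dots+T_0
\end{equation}
with coefficients in a commutative algebra. For large $u$ the coefficients of $x^L$ in $A(u)$ and $A(u^*)$ are $q^{N-1}a_1b_2p_2r_1$ and $q^{1-N}a_2b_1p_1r_2$. Therefore the \emph{Baxter operator} $T-\cD$ satisfies
\begin{equation}\label{lead}
(T-\cD)x^m=\chi_mx^{m+L}+\text{lower terms}.
\end{equation}

We have $\Lambda(u_{j,n_j})=\Lambda(u_{j,0}^*)=0$. Thus, for generic parameters, the values of $\cD f$ on a string depend only on the values of $f$ on that string. By continuity, $\cD$ preserves the ideal generated by $\prod_{j\in I}F_j$ for any set $I$ of sites. In particular $\cD$ acts on $E$.

\subsection{Fusion}
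On $\CC^2\otimes V_n$ one has the fusion formula \cite{KRS,KR}
\[
R_{01}(uq^{\frac{1-n}2})R_{02}(uq^{\frac{3-n}2})\cdots R_{0n}(uq^{\frac{n-1}2})=\prod_{k=2}^n[uq^{k-\frac{n+1}2}]\ \cL^{(n)}(u).
\]
The \emph{unfused chain} is the spin-$\frac12$ chain with $N$ sites whose inhomogeneities $\tilde v_1,\dots,\tilde v_N$ are the numbers $v_jq^{(n_j+1)/2-k}$, $1\le k\le n_j$, in lexicographic order of $(j,k)$. We mark its objects with a tilde. Its site $(j,k)$ has the string $(x_{j,n_j-k},x_{j,n_j-k+1})$. With $\rho=\prod_j\prod_{k=1}^{n_j-1}(x-x_{j,k})$, it follows that
\begin{equation}\label{fus}
\tilde K_0(u)|_{\cH}=\rho K_0(u),\quad\tilde\Lambda=\rho\Lambda,\quad\tilde\cD=\rho\cD,\quad\tilde F=\rho F,\quad\prod_{i=1}^N(x-\tilde x_{i,0})=\rho\prod_{j=1}^L(x-x_{j,0}).
\end{equation}

For spin $\frac12$ and generic parameters we use the following facts from \cite{CYSW1}, recalled in \cite[section 6]{ABGP}. The operator $t(u)$ is a polynomial in $x$ of degree $L+2$, with leading coefficient $-a_1b_1p_1r_1-a_2b_2p_2r_2$. It equals $\psi(u)$ at $u^2=\pm1$, and
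\begin{equation}\label{qdet}
t(v_j)\,t(v_j^{-1})=\psi(v_j)\,\psi(v_j^{-1}).
\end{equation}
The degree, the leading coefficient and the two special values give
\begin{equation}\label{bT}
t(u)=\psi(u)+\psi(u^*)+\omega\,\bT(x),
\end{equation}
with $\bT$ of the form \eqref{Tform}. By continuity and \eqref{fus}, this holds for all spins and parameters, and $\tilde\bT|_\cH=\rho\bT$. We denote by $\cA\subset\operatorname{End}\cH$ the unital commutative algebra generated by the coefficients of $\bT$.

\section{Reference states and modified operators}\label{S3}

The reference vector and covector are
\[
|\Omega\rangle=\bigotimes_{i=1}^N\begin{pmatrix}a_1q^{N-i}/\tilde v_i\\ a_2\end{pmatrix},\qquad
\langle\Theta|=\bigotimes_{i=1}^N\big(p_1,\ p_2q^{i-1}/\tilde v_i\big).
\]
The factors of $|\Omega\rangle$ belonging to one site $j$ coincide, so $|\Omega\rangle\in\cH$. The restriction of $\langle\Theta|$ to $\cH$ is non-zero, since it does not vanish on $\xi^{\otimes N}$ for generic $\xi\in\CC^2$.

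The modified creation operator is
\[
B(u;\beta)=[u^2]^{-1}\,(1,\,-\beta/u)\,K_0(u)\begin{pmatrix}\beta u\\1\end{pmatrix}.
\]
For $\beta=-p_2/(qp_1)$, the MABA vector
\[
|\cB(u_1,\dots,u_M)\rangle=B(u_1;\beta)B(u_2;q^{-2}\beta)\cdots B(u_M;q^{2-2M}\beta)|\Omega\rangle
\]
is symmetric in the $u_i$. Given $x_i=x(u_i)$ for $0\le i\le M$, we write
\[
Q_i(x)=\prod_{0\le l\le M,\ l\ne i}(x-x_l),\qquad Q=Q_0 .
\]

We take two formulas from \cite{ABGP}, valid for spin $\frac12$, generic parameters and any $M$. Both come from the dynamical operators of \cite{CLSW}, and neither depends on the main result of \cite{ABGP}. The first is \cite[(4.3)]{ABGP}:
\begin{equation}\label{ABA}
\bT(x_0)|\cB(u_1,\dots,u_M)\rangle=\eta_M|\cB(u_0,\dots,u_M)\rangle+\sum_{i=0}^M\frac{(\cD Q)(x_i)}{Q_i(x_i)}|\cB(u_0,\dots,\widehat{u_i},\dots,u_M)\rangle,
\end{equation}
where the hat means omission and
\[
\eta_M=p_1^2\,\frac{r_1a_1+q^{2M+1-N}r_2a_2}{p_1a_1+q^{-2M-1-N}p_2a_2}.
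\]
The second is the pseudo-eigenvector property of $\langle\Theta|$, see \cite{FKN} and \cite[(5.2)]{ABGP}, applied $M$ times:
\begin{equation}\label{pseudo}
\langle\Theta|\cB(u_1,\dots,u_M)\rangle=C_M\prod_{i=1}^M\prod_{j=1}^L(x_i-x_{j,0}),
\end{equation}
where $C_M$ does not depend on the $u_i$.

For a monic polynomial $Q$ of degree $M$, let $J_T(Q)$ be the determinant of the map $f\mapsto(T-\cD)f\bmod Q$ on $P_M$, with $J_T(1)=1$. In terms of the roots of $Q$,
\begin{equation}\label{J}
J_T(Q)=\frac{\det\big[((T-\cD)x^{k-1})(x_i)\big]_{i,k=1}^M}{\prod_{1\le i<l\le M}(x_l-x_i)}.
\end{equation}
By \eqref{lead},
\begin{equation}\label{Jtop}
J_T(Q)=\chi_0\cdots\chi_{M-1}(x_1\cdots x_M)^L+\text{terms of lower total degree in the }x_i.
\end{equation}

In the determinant for $(x-x_0)Q$, we may replace $x^M$ in the last column by any monic $g$ of degree $M$. Expanding along that column gives
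\begin{equation}\label{Lap}
J_T((x-x_0)Q)=\sum_{i=0}^M\frac{((T-\cD)g)(x_i)}{Q_i(x_i)}J_T(Q_i).
\end{equation}
For $g=Q$ this becomes
\begin{equation}\label{rec}
T(x_0)J_T(Q)=J_T((x-x_0)Q)+\sum_{i=0}^M\frac{(\cD Q)(x_i)}{Q_i(x_i)}J_T(Q_i).
\end{equation}

\begin{prop}\label{Pdet}
For arbitrary spins, generic parameters and any $M\geq0$,
\begin{equation}\label{JB}
J_\bT(Q)|\Omega\rangle=\eta_0\cdots\eta_{M-1}|\cB(u_1,\dots,u_M)\rangle.
\end{equation}
Moreover, for all parameters,
\begin{equation}\label{ovJ}
\langle\Theta|J_\bT(Q)|\Omega\rangle=(-1)^{LM}\langle\Theta|\Omega\rangle\,\chi_0\cdots\chi_{M-1}\prod_{j=1}^LQ(x_{j,0}).
\end{equation}
\end{prop}

\begin{proof}
Consider spin $\frac12$ first. By \eqref{ABA} and \eqref{rec}, the two sides of \eqref{JB} obey the same recursion in $M$, and they agree for $M=0$. Then \eqref{pseudo} gives \eqref{ovJ} up to a constant, which is fixed by \eqref{Jtop}. By continuity both identities hold for the unfused chain. Dividing by $\prod_i\rho(x_i)$ and using \eqref{fus} gives the general case.
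\end{proof}

The left side of \eqref{JB} involves no gauge transformation and makes sense for every boundary.

\section{MABA}\label{S4}

It is convenient to remove from $J_T$ a scalar factor that appears when $M>N$. Let $W_T(Q)$ be the determinant, in the monomial bases, of
\begin{equation}\label{W}
P_N\oplus P_L\longrightarrow E,\qquad(f,g)\longmapsto(T-\cD)f+gQ.
\end{equation}
For monic $Q$ of degree $M\ge N$ we define the \emph{Bethe vector}
\[
|\Psi(Q)\rangle=W_\bT(Q)|\Omega\rangle .
\]

\begin{thm}\label{T1}
Let the spins, the inhomogeneities and the boundaries be arbitrary, and let $M\ge N$. Then
\begin{equation}\label{JW}
J_\bT(Q)=(-1)^{L(M-N)}\chi_N\cdots\chi_{M-1}\,W_\bT(Q).
\end{equation}
For every polynomial $H=\chi_Mx^{M-N}+\text{lower terms}$ and pairwise distinct $x_0,\dots,x_M$,
\begin{equation}\label{off}
\bT(x_0)\,W_\bT(Q)=\sum_{i=0}^M\frac{(\cD Q+HF)(x_i)}{Q_i(x_i)}\,W_\bT(Q_i).
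\end{equation}
In particular the Bethe vectors satisfy the same equation.
\end{thm}

The term $i=0$ is the wanted term, and the others vanish when the Bethe equations $(\cD Q+HF)(x_i)=0$ hold.

\begin{rmk}
Take $n_j=1$, $M=N$ and generic parameters, and apply \eqref{off} to $|\Omega\rangle$. By \eqref{JB}, the result is the off-shell equation of \cite{ABGP}.
\end{rmk}

We call a monic $Q\in\CC[x]$ of degree $M\ge N$ \emph{on-shell} if
\begin{equation}\label{TQ}
TQ=\cD Q+HF
\end{equation}
for some $T\in\CC[x]$ of the form \eqref{Tform} and some polynomial $H$. With $\lambda(u)=\psi(u)+\psi(u^*)+\omega T$, this is the inhomogeneous T-Q equation
\[
\lambda(u)Q(x)=\psi(u)Q(x(u/q))+\psi(u^*)Q(x(qu))+\omega HF .
\]
For $M=N$ one has $H=\chi_N$, and the equation is called \emph{minimal}. We say that $Q$ is \emph{regular} if $Q(x_{j,0})\ne0$ for all $j$.

The chain is called \emph{separated} if the following two conditions hold.
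\begin{itemize}
\item[(S1)] If $q^{n_i-2k}v_i^{\pm2}=q^{n_j-2l}v_j^2$ with $0\le k\le n_i$ and $0\le l\le n_j$, where $i=j$ is allowed, then $n_i=n_j$ and $k=l$.
\item[(S2)] $\sigma(u_{j,k})\ne0$ for all $j$ and $0\le k<n_j$.
\end{itemize}
Inhomogeneities are allowed to coincide. For the homogeneous chain, where $n_j=n$ and $v_j=1$, condition (S1) says that $q^{2k}\ne1$ for $1\le k\le n$. For the homogeneous spin-$\frac12$ chain, (S1) is automatic and (S2) reads $(\nu_++\nu_-)(\epsilon_++\epsilon_-)\ne0$. This is the usual condition under which $t(u)$ yields a Hamiltonian with finite boundary fields.

Group the sites into \emph{classes} $c$ with the same values $(n_j,y_j)=(n_c,y_c)$. Let $L_c$ be the size of the class and $F_c$ the common value of its $F_j$. The polynomial
\[
\Phi_n(x,y)=\prod_{k=0}^n\big(x-X(q^{n-2k}z)\big),\qquad y=X(z),
\]
describes a string with moving centre, and $F_c=\Phi_{n_c}(\cdot,y_c)$. We call $T$ \emph{admissible} if
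\begin{equation}\label{adm}
J_T\big(\Phi_{n_c}(\cdot,y)\big)\equiv0\pmod{(y-y_c)^{L_c}}\qquad\text{for every class }c.
\end{equation}
These are $L$ polynomial equations for $T_0,\dots,T_{L-1}$. They are a confluent form of the fusion relations of the ODBA and of SoV. Let $\cO$ be the quotient of $\CC[T_0,\dots,T_{L-1}]$ by these equations.

Finally, let $\cG=\langle\Theta|\Omega\rangle\chi_0\cdots\chi_{N-1}$. Up to a non-zero factor,
\begin{equation}\label{G}
\cG\propto(p,a)_N\,(r,a)_N\,(p,b)_N,\qquad(p,a)_N=\prod_{m=0}^{N-1}\big(p_1a_1+q^{N-1-2m}p_2a_2\big).
\end{equation}

\begin{thm}\label{T2}
For a separated chain, the vectors $|\Psi(Q)\rangle$ with $\deg Q=N$ span $\cH$ if and only if $\cG\ne0$. When $\cG\ne0$, the following statements hold.
\begin{itemize}
\item[(a)] The substitution $T\mapsto\bT$ is an isomorphism $\cO\to\cA$, and $f\mapsto f(\bT)|\Omega\rangle$ is a bijection $\cO\to\cH$.
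\item[(b)] The eigenvalues of $\bT$ are exactly the admissible polynomials. Each eigenspace has dimension one. The dimension of a generalized eigenspace is the multiplicity of the corresponding solution of \eqref{adm}.
\item[(c)] If \eqref{TQ} holds, then $\bT|\Psi(Q)\rangle=T|\Psi(Q)\rangle$, and $|\Psi(Q)\rangle\ne0$ if and only if $Q$ is regular.
\item[(d)] Every eigenvector is a multiple of $|\Psi(Q)\rangle$ for a regular on-shell $Q$ with $N\le\deg Q<N+L$.
\item[(e)] For each eigenvalue $T$, the minimal equation has exactly one monic solution $Q_T$ of degree $N$.
\end{itemize}
\end{thm}

\begin{rmk}
The exchanges $a\leftrightarrow b$ and $p\leftrightarrow r$ do not change $t(u)$, so there are four versions of the ansatz. For a separated homogeneous chain, \eqref{G} shows that one of them is complete unless at least two of $(p,a)_N$, $(r,a)_N$, $(p,b)_N$, $(r,b)_N$ vanish. Some exception to (b) is unavoidable, since the $U_q(sl_2)$-invariant chain has degenerate eigenvalues.
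\end{rmk}

\begin{rmk}
If $t(u)$ is diagonalizable, the theorem gives a simple spectrum and a basis of on-shell Bethe vectors. For example, take a separated homogeneous chain with $q>0$, and suppose that $K^\pm(u)$ are non-diagonal and Hermitian for real $u$. Then $t(u)$ is Hermitian for a suitable scalar product, and $a_1b_2$, $a_2b_1$, $p_1r_2$, $p_2r_1$ are real and non-zero. By \eqref{G}, $\cG\ne0$ as soon as $a_2b_2/(p_1r_1)$ is not real. For spin $\frac12$, this means that the two boundary fields and the anisotropy axis are not coplanar.
\end{rmk}

\section{Proof of the off-shell action}\label{S5}

We first describe the Baxter operator on one string.

\begin{lem}\label{Lhess}
Fix $j$ and put $\pi_k=\prod_{l<k}(x-x_{j,l})$. For $1\le k\le n_j$,
\[
(T-\cD)\pi_k\equiv h_{j,k}\,\pi_{k-1}\pmod{\pi_k},\qquad
h_{j,k}=[q^k][q^{n_j+1-k}]\,\sigma(u_{j,k-1})\prod_{i\ne j}\Lambda_i(u_{j,k-1}).
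\]
Consequently, in the basis $\pi_0,\dots,\pi_{n_j}$ of $\CC[x]/(F_j)$, the minor of $T-\cD$ that omits the first column and the last row equals $\prod_kh_{j,k}$. It is non-zero for a separated chain.
\end{lem}

\begin{proof}
By continuity we may prove the congruence for generic parameters. Put $u=u_{j,k-1}$. By \eqref{D}, $\cD\pi_k$ vanishes at $x_{j,l}$ for $l\le k-2$, and it equals $A(u)\pi_k(x_{j,k})$ at $x_{j,k-1}$. The congruence then follows from
\[
\frac{\pi_k(x_{j,k})}{\pi_{k-1}(x_{j,k-1})}=-\frac{[q^k][u^2][qu^2]}{[q^ku^2]},\qquad\Lambda_j(u)=[q^{n_j+1-k}][q^ku^2].
\]
It shows that the minor is triangular with diagonal entries $h_{j,k}$.

Condition (S1) gives $[q^k]\ne0$ for $1\le k\le n_j$. Also, $\Lambda_i(u_{j,l})=0$ means $q^{2l-n_j}v_j^2=q^{n_i}v_i^{\pm2}$, and by (S1) this forces $l=n_j$. Together with (S2) we get $h_{j,k}\ne0$.
\end{proof}

\begin{lem}\label{Lrank}
For all parameters, the minors of size $N+1$ of $\bT-\cD$ on $\cA\otimes E$ vanish. Moreover $\bT$ satisfies \eqref{adm}.
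\end{lem}

\begin{proof}
Take spin $\frac12$ and generic parameters, and use the values at the $2N$ string points as coordinates on $E$. Up to scalar factors in the rows, the matrix of $\bT-\cD$ is block diagonal with the $N$ blocks
\[
\begin{pmatrix}t(v_j^{-1})&-\psi(v_j^{-1})\\-\psi(v_j)&t(v_j)\end{pmatrix}.
\]
Their determinants vanish by \eqref{qdet}. A minor of size $N+1$ is either identically zero or divisible by one of these determinants.

By continuity, the first claim holds for the unfused chain. On $\cH$ its Baxter operator is $f\mapsto\rho(\bT-\cD)f\bmod\rho F$. Choose a basis of the target that contains $\rho x^m$ for $0\le m<N+L$. The matrix of $\bT-\cD$ on $E$ is then a submatrix, which proves the first claim for all spins.

For generic parameters, $E=\bigoplus_i\CC[x]/(F_i)$ and the chain is separated. Combine the whole block $j$ with the minors of Lemma \ref{Lhess} in the other blocks. This is a minor of size $N+1$, so $J_\bT(F_j)=0$. Hence $J_\bT(\Phi_n(\cdot,y))$ is divisible by $\prod_{j:\,n_j=n}(y-y_j)$. By continuity this holds for all parameters, and \eqref{adm} follows.
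\end{proof}

\begin{lem}\label{Lsolve}
Suppose that $\chi_0\cdots\chi_{N-1}\ne0$ and that the minors of size $N+1$ of $T-\cD$ on $E$ vanish. Then for every polynomial $g$ there is a unique $f$ of degree $<N$ with $(T-\cD)(g-f)\equiv0\pmod F$. Here $f$, $g$ and $T$ have coefficients in the same commutative algebra.
\end{lem}

\begin{proof}
By \eqref{lead}, the submatrix with columns $1,\dots,x^{N-1}$ and rows $x^L,\dots,x^{N+L-1}$ is triangular, with determinant $\chi_0\cdots\chi_{N-1}$. So exactly one $f$ makes these $N$ coordinates of $(T-\cD)(g-f)$ vanish. The other coordinates are obtained by applying the Schur complement of this submatrix to coordinates of $g\bmod F$. Up to sign, the entries of the Schur complement are minors of size $N+1$ divided by $\chi_0\cdots\chi_{N-1}$, so they are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity we may assume that $\chi_m\ne0$ for $0\le m\le M$. For $N\le m\le M$, Lemmas \ref{Lrank} and \ref{Lsolve} give a monic $g_m\in\cA[x]$ of degree $m$ such that $(\bT-\cD)g_m=\chi_mG_mF$. By \eqref{lead}, $G_m$ is monic of degree $m-N$. Expanding in the $G_m$, we find for each $H=\chi_mx^{m-N}+\cdots$ a monic $\bQ\in\cA[x]$ of degree $m$ with
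\begin{equation}\label{Qop}
(\bT-\cD)\bQ=HF .
\end{equation}

Take $m=M$ and $g=\bQ$ in \eqref{Lap}:
\[
J_\bT((x-x_0)Q)=\sum_{i=0}^M\frac{(HF)(x_i)}{Q_i(x_i)}J_\bT(Q_i).
\]
Substituting this in \eqref{rec} gives \eqref{off} with $J$ in place of $W$. It remains to prove \eqref{JW}.

Consider the map $P_M\oplus P_L\to P_{M+L}$, $(f,g)\mapsto(\bT-\cD)f+gQ$. Its determinant is $J_\bT(Q)$, as one sees in the basis $1,\dots,x^{M-1},Q,\dots,x^{L-1}Q$ of the target. In the source, replace each $x^m$ with $N\le m<M$ by the solution of \eqref{Qop} for $H=\chi_mx^{m-N}$. In the target, use the basis $1,\dots,x^{N+L-1},F,\dots,x^{M-N-1}F$. These changes of basis are unitriangular. Now move the $M-N$ new columns past the last $L$ columns. The matrix becomes block triangular, with diagonal blocks \eqref{W} and $\operatorname{diag}(\chi_N,\dots,\chi_{M-1})$. This is \eqref{JW}.
\end{proof}

From \eqref{ovJ}, \eqref{JW} and continuity we obtain, for all parameters and all monic $Q$ of degree at least $N$,
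\begin{equation}\label{ov}
\langle\Theta|\Psi(Q)\rangle=(-1)^{LN}\,\cG\prod_{j=1}^LQ(x_{j,0}).
\end{equation}

\section{Proof of completeness}\label{S6}

In this section the chain is separated. Condition (S1) has two consequences. First, the polynomials $F_c$ of different classes are coprime. Second,
\begin{equation}\label{simple}
\partial_y\Phi_{n_c}(\xi,y_c)\ne0\quad\text{whenever }F_c(\xi)=0.
\end{equation}
Indeed $\Phi_n(X(w),y)=(-1)^{n+1}\prod_{k=0}^n\big(y-X(q^{2k-n}w)\big)$, and by (S1) at most one factor vanishes at $y=y_c$ when $n=n_c$.

\begin{lem}\label{LO}
The algebra $\cO$ is a complete intersection and $\dim_\CC\cO=\dim\cH$. Its filtration by degree has Hilbert series $\prod_j(1+s+\dots+s^{n_j})$.
\end{lem}

\begin{proof}
The $L_c$ equations of the class $c$ have degree at most $n_c+1$. Put $U=\sum_{l<L}T_lx^l$. By \eqref{J}, their parts of degree $n_c+1$ express that $\prod_kU(X(q^{n_c-2k}z))$ is divisible by $(y-y_c)^{L_c}$.

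Suppose that $U\ne0$ satisfies all these homogeneous equations. The product above is a non-zero multiple of $\prod_\xi\Phi_{n_c}(\xi,y)$, where $\xi$ runs over the roots of $U$ with multiplicity. By \eqref{simple}, at least $L_c$ of these roots are zeros of $F_c$. Summing over the classes gives $\deg U\ge L$, which is false.

The $L$ leading forms thus have no common zero other than the origin, and so they form a regular sequence. This gives the Hilbert series, whose value at $s=1$ is $\prod_j(n_j+1)$.
\end{proof}

Let $\check T\in\cO[x]$ be the polynomial \eqref{Tform} whose coefficients are the generators of $\cO$.

\begin{lem}\label{Lloc}
The minors of size $N+1$ of $\check T-\cD$ on $\cO\otimes E$ vanish. For every admissible $T\in\CC[x]$, the kernel of $T-\cD$ on $E$ contains an element $f$ with $f(x_{j,0})=1$ for all $j$.
\end{lem}

\begin{proof}
We have $E=\bigoplus_cE_c$ with $E_c=\CC[x]/(F_c^{L_c})$, and $\cD$ preserves each summand. Fix $c$, and put $n=n_c$ and $\cR=\CC[y]/(y-y_c)^{L_c}$. We first show that $E_c\cong\cR[x]/(\Phi_n)$ and that $\cD$ is $\cR$-linear.

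Let the inhomogeneities of the sites $i\in c$ vary. Modulo $\Phi_n(x,y)$ we have $F_i=(y_i-y)g_i$, where $g_i$ is a divided difference of $\Phi_n$ in $y$. Hence $x\mapsto x$ defines a homomorphism
\[
\iota:\ \CC[x]\Big/\Big(\prod_{i\in c}F_i\Big)\longrightarrow\CC[x,y]\Big/\Big(\Phi_n,\ \prod_{i\in c}(y-y_i)\Big).
\]
Both sides have dimension $(n+1)L_c$, and the matrix of $\iota$ in the monomial bases depends continuously on the parameters.

At the actual values $y_i=y_c$, the element $y-y_c$ of the target is nilpotent and $g_i$ is a unit, by \eqref{simple}. So $\iota(F_c)$ generates the ideal $(y-y_c)$. Since $\iota$ is surjective modulo this nilpotent ideal, iteration shows that it is surjective. Thus $\iota$ is invertible at the actual values and near them. For generic nearby values, the eigenspaces of $y$ are the summands $\CC[x]/(F_i)$, which $\cD$ preserves. Passing to the limit, $\cD$ commutes with $y$ on $E_c$.

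Now write $\check T-\cD$ as a matrix over $\cO\otimes\cR$ in the basis $\pi_0,\dots,\pi_n$. Its determinant is $J_{\check T}(\Phi_n(\cdot,y))$, which is zero by the definition of $\cO$. The minor of Lemma \ref{Lhess} is a non-zero number modulo $y-y_c$, so it is a unit. It follows that the first column is a combination of the other $n$ columns. In other words, the kernel contains a vector $\pi_0+\sum_{k\ge1}f_k\pi_k$, and the image is generated over $\cO$ by $nL_c$ elements.

Summing over $c$, the image in $\cO\otimes E$ is generated by $N$ elements. This proves the first claim. The second follows by specializing the kernel vectors at $T$ and adding them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\cG=0$, then by \eqref{ov} all Bethe vectors lie in the kernel of $\langle\Theta|$, so they do not span $\cH$. From now on $\cG\ne0$. By Lemma \ref{Lrank}, $\check T\mapsto\bT$ defines a surjective homomorphism $\cO\to\cA$.

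\emph{Step 1: on-shell polynomials give eigenvectors in $\cO$.} Suppose that \eqref{TQ} holds. By Lemmas \ref{Lloc} and \ref{Lsolve} there is $f\in\cO\otimes P_N$ such that, modulo $F$,
\[
(\check T-\cD)f\equiv(\check T-\cD)Q\equiv(\check T-T)Q .
\]
So $(-f,\check T-T)$ lies in the kernel of the map \eqref{W} for $\check T$. Cramer's rule gives
\begin{equation}\label{soc}
(\check T-T)\,W_{\check T}(Q)=0\quad\text{in }\cO[x].
\end{equation}
In particular $\bT|\Psi(Q)\rangle=T|\Psi(Q)\rangle$.

\emph{Step 2: each admissible $T$ has a non-zero Bethe vector.} Represent the element $f$ of Lemma \ref{Lloc} by a polynomial of degree $<N+L$. Its degree is at least $N$, because $T-\cD:P_N\to E$ is injective by \eqref{lead}. Its monic multiple $Q$ is on-shell and regular. By \eqref{ov}, $|\Psi(Q)\rangle\ne0$.

\emph{Step 3: the map $\cO\to\cH$ is bijective.} A zero-dimensional complete intersection is Gorenstein \cite[chapter 21]{Eis}. This means that for each admissible $T$ the space
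\[
\Sigma_T=\{e\in\cO:(\check T-T)e=0\}
\]
has dimension one. The kernel of $f\mapsto f(\bT)|\Omega\rangle$ is an ideal of $\cO$. If it were non-zero, it would contain a common eigenvector for multiplication by $\cO$, hence one of the lines $\Sigma_T$. But by Steps 1 and 2, $\Sigma_T$ contains an element $W_{\check T}(Q)$ whose image $|\Psi(Q)\rangle$ is non-zero. So the map is injective, and it is bijective by Lemma \ref{LO}.

This proves (a). The $\cO$-module $\cH$ is then isomorphic to $\cO$, which gives (b), and Step 2 gives (d). By (d) and \eqref{ov}, $\langle\Theta|$ vanishes on no eigenvector. Hence an on-shell Bethe vector is zero exactly when \eqref{ov} is zero, which completes (c). Statement (e) is Lemma \ref{Lsolve} with $g=x^N$.

Finally, the span of the Bethe vectors with $N$ roots is invariant under $\cA$ by \eqref{off}. It contains $|\Omega\rangle$ by \eqref{Jtop} and \eqref{JW}. By (a), it is the whole of $\cH$.
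\end{proof}

\section{Connection with the ODBA and the ordinary Bethe ansatz}\label{S7}

\subsection{The minimal equation for the homogeneous chain}

By Theorem \ref{T2}, an eigenvector is an on-shell vector with $N$ roots exactly when $Q_T$ is regular. In this subsection and the next, $n_j=1$ and $v_j=1$. Then $L=N$, all string points are equal to $x_\circ=X(q)$, and regularity means $Q(x_\circ)\ne0$.

\begin{prop}\label{Pgen}
Fix $N$ and $q$. For boundary parameters in a non-empty Zariski open set, the homogeneous spin-$\frac12$ transfer matrix has $2^N$ distinct eigenvalues, the minimal equation has exactly $2^N$ regular solutions, and their Bethe vectors form a basis of $\cH$.
\end{prop}

\begin{proof}
We work on the open set $\cG\,\sigma(1)\ne0$. By Theorem \ref{T2}, we must show that generically there are $2^N$ admissible $T$ and that all the $Q_T(x_\circ)$ are non-zero. These numbers are the eigenvalues of $\bQ(x_\circ)$, where $\bQ$ solves \eqref{Qop} with $m=N$. By the proof of Lemma \ref{Lsolve}, $\bQ$ is a regular function of the parameters. Both conditions are therefore Zariski open, and it suffices to find one point where they hold.

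Put $u^2=e^{\zeta/[q]}$, so that $x=x_\circ+\zeta+O(\zeta^2)$, and regard polynomials in $x$ as functions of $\zeta$. The point $x(u/q)=x(1/u)$ corresponds to $-\zeta$, and the second term of \eqref{D} is $O(\zeta^{2N})$. Set $\alpha=\zeta A(u)$ and $\theta=\zeta T+\alpha$. Then \eqref{TQ} and \eqref{adm} become, respectively,
\begin{align}
\theta(\zeta)Q(\zeta)-\alpha(\zeta)Q(-\zeta)&=O(\zeta^{2N+1}),\label{locQ}\\
\theta(\zeta)\theta(-\zeta)-\alpha(\zeta)\alpha(-\zeta)&=O(\zeta^{2N+2}).\label{locT}
\end{align}
For the second, evaluate \eqref{J} at the roots $x(u)$ and $x(1/u)$. The left side of \eqref{locT} equals $-\zeta^2J_T+O(\zeta^{2N+1})$, and both it and $J_T$ are even in $\zeta$.

Take $a=p=r=(1,0)$, $b_1=-1$ and $\epsilon_+=1$. Then all $\chi_m$ equal $1$, $\cG\ne0$, and $\sigma=b_2u^2+\nu_+$. The function $\alpha/\sigma$ is holomorphic and non-zero at $\zeta=0$. So, given $\gamma$ and $\delta$, we can choose $b_2$ and $\nu_+$ such that $\alpha(0)=\delta^{N+1}$ and $\alpha'(0)=\gamma\delta^N$.

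Put $\zeta=\delta\xi$ and $T=\delta^NU((x-x_\circ)/\delta)$, with $U$ monic of degree $N$. The functions $\delta^{-N-1}\alpha$ and $\delta^{-N-1}\theta$ are holomorphic in $\delta$. At $\delta=0$ they equal $1+\gamma\xi$ and $\theta_0=\xi U(\xi)+1+\gamma\xi$, and \eqref{locT} becomes
\[
\theta_0(\xi)\theta_0(-\xi)=1-\gamma^2\xi^2+(-1)^{N+1}\xi^{2N+2}.
\]
Here $\theta_0$ is an unknown monic polynomial of degree $N+1$ with $\theta_0(0)=1$. For small $\gamma$ the right side has $N+1$ pairs of opposite simple roots. Choosing one root in each pair gives $2^{N+1}$ monic factors, and half of them have $\theta_0(0)=1$. These $2^N$ solutions are holomorphic functions of $\gamma^2$. We can therefore fix a small $\gamma$ such that $\theta_0'(0)+\gamma\ne0$ for all of them.

They are isolated solutions of $N$ equations in $N$ unknowns, so they persist for small $\delta\ne0$. This gives $2^N$ distinct admissible polynomials.

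Suppose that, for one of them, $Q_T(x_\circ)=0$ along a sequence $\delta\to0$. Normalize the polynomials $Q_T(x_\circ+\delta\xi)$ to unit norm and take a limit point $f$. Then $f\ne0$, $\deg f\le N$ and $f(0)=0$. By \eqref{locQ},
\[
\theta_0(\xi)f(\xi)-(1+\gamma\xi)f(-\xi)=O(\xi^{2N+1}).
\]
This equation has no non-zero solution of degree $<N$, since the left side would be a non-zero polynomial of degree at most $2N$. So $f$ is proportional to the explicit solution $(\theta_0(-\xi)-1-\gamma\xi)/\xi$. Its value at $0$ is $-\theta_0'(0)-\gamma\ne0$, a contradiction.
\end{proof}

\subsection{A singular solution}\label{Sex}
The hypothesis $\cG\,\sigma(1)\ne0$ does not suffice for the conclusion of Proposition \ref{Pgen}. Take
\[
N=2,\quad q=2,\quad a=p=r=(1,0),\quad b=(-\tfrac5{21},1),\quad\nu_+=0,\quad\epsilon_+=1.
\]
Then $\sigma=u^2$, $\chi_m=\frac5{21}$ and $\cG\ne0$. The polynomial $Q=F_1=[u]^2[qu]^2$ is not regular. It divides $\cD Q$, so it solves the minimal equation with $T=\cD Q/Q+\chi_2Q$. For this $T$,
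\[
\theta(\zeta)=\alpha(\zeta)\frac{Q(-\zeta)}{Q(\zeta)}\Big(1+\frac{[u^2][u]^2}{[qu]^2[u/q]^2}\,g(u)+O(\zeta^5)\Big),\qquad
g(u)=\frac{[q^2u]^2}{q^2u^4[q^2u^2]}+\chi_2\frac{[qu^2][qu]^2}{u^2}.
\]
The factor in front of $g$ is odd in $\zeta$ and of order $\zeta^3$. Hence \eqref{locT} is equivalent to $g'(1)=0$. Indeed
\[
g'(1)=-4q^{-2}[q^2]+\chi_2[q]^2(2q+6q^{-1})=-\tfrac{15}4+\tfrac{15}4=0 .
\]
So $T$ is an eigenvalue, and its only on-shell Bethe vector with two roots is zero. By Theorem \ref{T2}(d), its eigenvector is an on-shell Bethe vector with three roots. The extra root takes the place of the regularization used for singular solutions of the closed chain \cite{NW}.

\subsection{Constrained boundaries}
The condition $\chi_M=0$ is the constraint of \cite{CLSW,NR}. In this subsection a prime marks the objects obtained by the simultaneous exchange $a\leftrightarrow b$, $p\leftrightarrow r$. The transfer matrix is unchanged, while $\sigma'(u)=\sigma(1/u)$ and $\chi'_m=\chi_{N-1-m}$.

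\begin{prop}\label{PNR}
Let the spins and inhomogeneities be arbitrary, and let $\chi_M=0$ with $0\le M<N$. Then every eigenvalue $\lambda(u)$ of $t(u)$ satisfies at least one of the equations
\begin{align*}
\lambda(u)Q(x)&=\psi(u)Q(x(u/q))+\psi(u^*)Q(x(qu)),&\deg Q&\le M,\\
\lambda(u)Q(x)&=\psi'(u)Q(x(u/q))+\psi'(u^*)Q(x(qu)),&\deg Q&\le N-1-M,
\end{align*}
with a non-zero polynomial $Q$. If $\chi_m\neq0$ for all other $m$ in $\{0,\dots,N-1\}$, the degree bounds are equalities.
\end{prop}

\begin{proof}
Let $T$ and $T'$ correspond to $\lambda$ through \eqref{bT}. The two equations read $(T-\cD)Q=0$ and $(T'-\cD')Q=0$, so the last assertion follows from \eqref{lead}.

Equip $E$ with the non-degenerate form $(f,g)=\sum\operatorname{Res}\,fg\,dx/F$. We claim that $T'-\cD'$ is the adjoint of $T-\cD$. Adjointness relations of this kind underlie functional SoV, see \cite{BBR}. The difference $T'-T$ does not depend on $\lambda$, so neither does the claim, and we may check it for generic parameters.

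Use the values on the strings as coordinates. The form is diagonal with weights $1/\dot F(x_{j,k})$, where $\dot F=dF/dx$. Both operators are tridiagonal on each string, with the same diagonal $\lambda/\omega$. For $u=u_{j,k}$ with $k<n_j$, the two off-diagonal conditions both follow from
\[
\Lambda(u)\,[u^2/q]\,\dot F(x(u/q))=\Lambda(1/u)\,[qu^2]\,\dot F(x(u)).
\]
This is the derivative at $u_{j,k}$ of the identity $\Lambda(u)F(x(u/q))=\Lambda(1/u)F(x(u))$. The claim is proved.

Let $I\subset E$ be the image of $T-\cD$. By Lemma \ref{Lrank}, $\dim I\le N$. Since $\chi_M=0$, the operator $T-\cD$ maps $P_{M+1}$ into $P_{M+L}$. If this map has a kernel, the first equation holds. Otherwise $\dim(I\cap P_{M+L})\ge M+1$, and so
\[
\dim(I+P_{M+L})\le N+L-1<\dim E.
\]
Choose $Q\ne0$ orthogonal to $I+P_{M+L}$. Then $Q\in P_{M+L}^\perp=P_{N-M}$ and $(T'-\cD')Q\equiv0\pmod F$. The polynomial $(T'-\cD')Q$ has degree $<N+L$, so it is zero.
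\end{proof}

\subsection{Scalar products}
Let $Q^{(1)}$ be on-shell with eigenvalue $T$ and simple roots. Since \eqref{off} is an operator identity, $\langle\Psi(Q^{(1)})|=\langle\Theta|W_\bT(Q^{(1)})$ satisfies the left eigenvalue equation. For any monic $Q$ of degree at least $N$, formula \eqref{ov} then gives
\[
\langle\Psi(Q^{(1)})|\Psi(Q)\rangle=(-1)^{LN}\cG\prod_{j=1}^LQ^{(1)}(x_{j,0})\;W_T(Q).
\]
This is a determinant formula of Slavnov type for arbitrary spins. For spin $\frac12$, such formulas were obtained in \cite{KMNT,BPS}.

\section{Conclusion}

The off-shell equation of the MABA follows from a bound on the rank of the Baxter operator, and it needs no genericity assumption. The same bound, with the overlap \eqref{ov}, gives a necessary and sufficient condition for completeness that applies directly to homogeneous chains.

Three questions are not settled here. Theorem \ref{T2} does not cover strings that overlap without coinciding. Proposition \ref{Pgen} is proved only for spin $\frac12$. Finally, Proposition \ref{PNR} concerns eigenvalues only, and we have not described the eigenspaces when all four versions of $\cG$ vanish.

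\appendix
\section{Dictionary}

Our $R$-matrix is $[q]$ times that of \cite{ABGP}, and we suppress the resulting factor $[q]^{2N}$ below. The symbols on the left sides are those of \cite{ABGP}, with $m_0=0$:
\begin{gather*}
\tau^2=-a_1b_1,\quad\tilde\tau^2=a_2b_2,\quad\kappa^2=p_1r_1,\quad\tilde\kappa^2=-p_2r_2,\quad
i\tau\tilde\tau\mu/\tilde\mu=a_1b_2,\quad i\kappa\tilde\kappa\tilde\xi/\xi=p_2r_1,\\
\tilde k^+\tilde k^-=\sigma,\quad\chi=-\chi_N,\quad\alpha_{dr}=q^Na_1/a_2,\quad
\alpha_{dl}(M)=-q^{2M+1}r_2/r_1,\quad\beta_{dl}(M)=q^{2-2M}\beta,\\
f(u,v)=\frac{x(u/q)-x(v)}{x(u)-x(v)},\qquad h(u,v)=\frac{x(qu)-x(v)}{x(u)-x(v)}.
\end{gather*}
The dynamical creation operator of \cite{ABGP} at level $m$ is $qu[u^2]\gamma_{m+1}^{-1}B(u;q^m\beta_{dl})$. With $u=u_0$, the coefficients in \cite[(4.3)]{ABGP} are
\[
\Lambda_d^M=\psi(u)+\psi(u^*)+\omega\frac{(\cD Q)(x_0)}{Q(x_0)},\qquad
\frac{u[u^2]}{u_i[u_i^2]}\tilde F(u,u_i)E_d^M=\omega\frac{(\cD Q)(x_i)}{Q_i(x_i)},\qquad\kappa^2\eta_{m_0}=\eta_M.
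\]
Subtracting $\psi(u)+\psi(u^*)$ and dividing by $\omega$ turns that equation into \eqref{ABA}.

\end{document}
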